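\documentclass[10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Sharp bilinear controllability of a degenerate wave equation]{Sharp conditions for the bilinear controllability of a degenerate wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the states that can be reached from the ground state of
$$ w_{tt}-(x^\alpha w_x)_x=p(t)\mu(x)w,\qquad x\in(0,1),\quad 0\le\alpha<2,$$
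under Neumann conditions. Cannarsa, Martinez and Urbani proved that, for admissible $\mu$, the threshold time for local exact controllability is $T_0=\frac4{2-\alpha}$. They left open the case $T=T_0$, $\alpha=2-\frac1k$, $k\in\N^*$, which includes $\alpha=1$. We prove the following.
\begin{itemize}
\item In all the open cases, controllability with $L^2$ controls fails. Every reachable state lies in an explicit, dense, proper subspace. In that subspace, small controls reach a neighborhood of the ground state if $k\ge2$, and a hypersurface if $k=1$.
\item With $L^1$ controls, local exact controllability holds at $T=T_0$ for every $\alpha\in(0,2)$. More generally, we find all $(\alpha,T,r)$ for which it holds with $L^r$ controls. In all other cases the reachable set is meagre, even if controls of arbitrary size are allowed.
\item Without admissibility, local exact controllability holds in some time if and only if $\mu'(1)\ne0$. The time needed can exceed $T_0$.
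\end{itemize}
The proofs rest on a splitting of the endpoint map into a boundary moment operator and a compact remainder, and on interpolation at the zeros of Bessel functions.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Context and statement of the problem}\hfill

A string whose stiffness vanishes at one end is described by a degenerate wave equation. Its controllability by additive boundary controls was studied by Gueye \cite{Gueye} and by Alabau-Boussouira, Cannarsa and Leugering \cite{ACL}. Here the control multiplies the state, and the motion starts from the ground state $(1,0)$:
\begin{equation}\label{eq}
\begin{cases}
w_{tt}-(x^\alpha w_x)_x=p(t)\mu(x)w, & x\in(0,1),\ t\in(0,T),\\
(x^\alpha w_x)(0,t)=0,\quad w_x(1,t)=0, & t\in(0,T),\\
w(x,0)=1,\quad w_t(x,0)=0, & x\in(0,1).
\end{cases}
\end{equation}
The exponent $\alpha\in[0,2)$ and the potential $\mu$ are given, and $p$ is a real-valued control.

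By the theorem of Ball, Marsden and Slemrod \cite{BMS}, extended to $L^1$ controls in \cite{BCC,CT}, such a system is not exactly controllable in a space on which the control operator is bounded. Beauchard and Laurent \cite{BL} and Beauchard \cite{B} avoided this obstruction, for $\alpha=0$, by using a hidden regularity in a space $\cH$ of type $H^3\times H^2$. Cannarsa, Martinez and Urbani \cite{CMU} treated the degenerate equation. They assume that $\mu$ is \emph{admissible}, which is a lower bound on its Fourier coefficients. With $T_0=\frac4{2-\alpha}$, they prove that the set reached by small $L^2$ controls is
\begin{itemize}
\item a neighborhood of $(1,0)$ in $\cH$ if $T>T_0$, or if $T=T_0$, $\alpha>1$ and $\frac1{2-\alpha}\notin\N$;
\item a submanifold of codimension one if $T=T_0$ and $\alpha<1$;
\item contained in a submanifold of infinite codimension if $T<T_0$.
\end{itemize}
They state as an open problem what happens at $T=T_0$ for
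$$\alpha=2-\tfrac1k,\qquad k=1,2,3,\dots,$$
and in particular for $\alpha=1$. We call these exponents \emph{exceptional}. Later papers treat approximate controllability of bilinear wave equations on tori with several controls \cite{Poz,BPP}, and the time $T_0$ for a linear, weakly degenerate wave--heat system \cite{HYZ}. To our knowledge the exceptional exponents have remained open.

We solve this problem and turn the results of \cite{CMU} into necessary and sufficient conditions.
\begin{itemize}
\item For exceptional $\alpha$ and $T=T_0$, we identify the space $\cH_*\subsetneq\cH$ in which the states reached by $L^2$ controls lie, and we describe the local reachable set in it (Theorem \ref{thmA}).
\item For admissible $\mu$, we decide local exact controllability in $\cH$ with $L^r$ controls for all $\alpha$, $T$ and $r\in[1,\infty]$ (Theorem \ref{thmB}). At $T=T_0$ it holds exactly in the following cases:
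\begin{equation}\label{table}
\begin{cases}
r<\dfrac{4-2\alpha}{4-3\alpha} & \text{if } 0\le\alpha\le1,\\[2mm]
r<2 & \text{if $\alpha>1$ is exceptional},\\
r\le2 & \text{if $\alpha>1$ is not exceptional}.
\end{cases}
\end{equation}
Thus, with $L^1$ controls, the threshold time is attained if and only if the equation is degenerate. The negative part of the theorem holds for all potentials and for controls of any size.
\item In large time we replace admissibility by the single condition $\mu'(1)\neq0$, which is also necessary (Theorem \ref{thmC}). An example with $\alpha=0$ shows that ``large time'' cannot be improved to $T>T_0$ (Proposition \ref{propD}). We do not determine the optimal time for non-admissible potentials.
\end{itemize}

We start from the integration by parts that gives hidden regularity in \cite{BL,B,CMU}. Three further points are needed.
\begin{itemize}
\item \emph{The nonlinear remainder.} After removing the boundary term, the endpoint map is compact. We prove this by the Dyson series argument of \cite{BCC}. We also show that for $L^2$ controls the remainder has coefficients in $\ell^1$, and not only in $\ell^2$. This allows us to work in $\cH_*$ with no extra regularity of $\mu$.
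\item \emph{The borderline moment problem.} The exceptional exponents correspond to the limiting constant in Kadec's $\frac14$ theorem. The loss of the Riesz basis property for such frequencies, and the dependence of completeness on the Lebesgue exponent, are classical phenomena \cite{Lev,RY}. We need the exact space of moments, which we compute by Lagrange interpolation.
\item \emph{Lost directions.} For non-admissible $\mu$ we use the power series method of Coron and Cr\'epeau \cite{CC}, with time translations as in \cite{CeC,BM}. The example uses a coercive quadratic term, as in \cite{Cor,BM}.
\end{itemize}

\subsection{Plan of the paper}
\begin{itemize}
\item Section \ref{s2} contains the functional setting, and section \ref{s3} the main results.
\item Section \ref{s4} establishes well-posedness and the splitting of the endpoint map.
\item Section \ref{s5} solves the moment problem.
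\item Sections \ref{s6}, \ref{s7} and \ref{s8} contain the proofs of Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}.
\item Section \ref{s9} contains the proof of Proposition \ref{propD}.
\end{itemize}

\section{Functional setting and well-posedness}\label{s2}

\subsection{Spaces and potentials}\hfill

Let $\langle\cdot,\cdot\rangle$ be the scalar product of $L^2(0,1)$. Let $H^1_\alpha$ be the space of $u\in L^2(0,1)$ that are locally absolutely continuous on $(0,1]$ and satisfy $x^{\alpha/2}u'\in L^2(0,1)$. Set $H^2_\alpha=\{u\in H^1_\alpha: x^\alpha u'\in H^1(0,1)\}$ and
$$Au=(x^\alpha u')',\qquad D(A)=\{u\in H^2_\alpha:\ (x^\alpha u')(0)=0,\ u'(1)=0\}.$$
Then $-A$ is the nonnegative self-adjoint operator associated with the form $\int_0^1x^\alpha u'v'$ on $H^1_\alpha$ \cite[sections 2 and 4]{CMU}. The target space is
$$\cH=D((-A)^{3/2})\times D(A).$$

Throughout the paper $\mu$ belongs to the class $V$ defined by
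$$\mu\in H^2_\alpha,\quad x^{\alpha/2}\mu'\in L^\infty,\quad (x^\alpha\mu')(0)=0,\quad\text{and}\quad (x^\alpha\mu')'\in L^\infty\ \text{ if }\alpha\ge1 .$$
For $\alpha>0$ the third condition follows from the second, and $V$ is the class $V^2_\alpha$ of \cite{CMU}. For $\alpha=0$ it reads $\mu'(0)=0$, which is also needed in the proof of \cite[Lemma 6.7]{CMU}. See \cite{B} for the case $\alpha=0$, $\mu'(0)\ne0$.

By \cite[Lemmas 4.3 and 6.7]{CMU} and their proofs, multiplication by $\mu$ is bounded on $H^1_\alpha$, the operator
$$Lv:=-(x^\alpha(\mu v)')'$$
is bounded from $D(A)$ to $L^2(0,1)$, and $x^\alpha(\mu v)'$ vanishes at $0$ for $v\in D(A)$.

\subsection{Well-posedness}\hfill

From now on we translate time, so that \eqref{eq} is posed on
$$I=(-T/2,T/2).$$
We write $\|\cdot\|_r$ for the norm of $L^r(I)$. Functions on $I$ are extended by zero, and $\hat u(z)=\int u(t)e^{izt}\,dt$.

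Let $e^{t\mathcal A}$ be the free wave group on $D(A)\times H^1_\alpha$. For $p\in L^1(I)$ and $v\in C(\bar I;H^1_\alpha)$, let $\zeta=\cN(p,v)$ be the solution of $\zeta''-A\zeta=p\mu v$ with zero initial data:
\begin{equation}\label{duh}
(\zeta,\zeta')(t)=\int_{-T/2}^tp(s)\,e^{(t-s)\mathcal A}(0,\mu v(s))\,ds .
\end{equation}
Then
\begin{equation}\label{energy}
\|\zeta(t)\|_{D(A)}+\|\zeta'(t)\|_{H^1_\alpha}\le C\int_{-T/2}^t|p(s)|\,\|v(s)\|_{H^1_\alpha}\,ds .
\end{equation}
Problem \eqref{eq} is understood as the equation $w=1+\cN(p,w)$.

\begin{Proposition}\label{propwp}
For each $p\in L^1(I)$, problem \eqref{eq} has a unique solution $w^p$ in $C(\bar I;D(A))\cap C^1(\bar I;H^1_\alpha)$. The map $p\mapsto w^p$ is analytic and bounded on bounded sets. For every $R$, the set $\{w^p(t):t\in\bar I,\ \|p\|_1\le R\}$ is relatively compact in $D(A)$.
\end{Proposition}

We denote the final state by $\Theta_T(p)=(w^p,w^p_t)(T/2)$.

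\section{Main results}\label{s3}

\subsection{Preliminaries on the spectral problem}\hfill

Set
$$\beta=\frac1{2-\alpha},\qquad T_0=\frac4{2-\alpha},\qquad \ell=\frac{T_0}2 .$$
Thus $\alpha$ is exceptional if and only if $\beta\in\N^*$. Let $j_1<j_2<\cdots$ be the positive zeros of the Bessel function $J_\beta$. By \cite[Propositions 3.1, 3.2 and Lemmas 5.1, 5.2]{CMU}, $-A$ has an orthonormal basis of bounded eigenfunctions $(\Phi_n)_{n\ge0}$, with eigenvalues $\lambda_n=\omega_n^2$, such that
$$\omega_0=0,\quad\Phi_0=1,\qquad \omega_n=j_n/\ell,\quad \Phi_n(1)=\sqrt{2-\alpha}\quad(n\ge1).$$
The last identity fixes the sign of $\Phi_n$. For $f\in L^2(0,1)$ we write $f_n=\langle f,\Phi_n\rangle$. We set $\lambda_0^*=1$ and $\lambda_n^*=\lambda_n$ for $n\ge1$.

We use the expansions of Hankel and McMahon \cite[sections 7.21 and 15.53]{Wat}:
\begin{gather}
J_\beta(z)=\sqrt{\tfrac2{\pi z}}\Bigl(\cos\bigl(z-\tfrac{\beta\pi}2-\tfrac\pi4\bigr)+O\bigl(|z|^{-1}e^{|\im z|}\bigr)\Bigr),\quad \re z\ge0,\ |z|\to\infty,\label{hankel}\\
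j_n=\pi\bigl(n+\tfrac\beta2-\tfrac14\bigr)+O(\tfrac1n),\qquad j_nJ_\beta'(j_n)=(-1)^n\sqrt{2n}\,\bigl(1+O(\tfrac1n)\bigr).\label{mcmahon}
\end{gather}
Since the frequencies are separated, Ingham's direct inequality \cite[Chapter 4]{KL} gives, for every $T$,
\begin{equation}\label{bessel}
\sum_{n\ge0}|\hat u(\pm\omega_n)|^2\le C_T\|u\|_2^2 .
\end{equation}
Two integrations by parts give, for $v\in D(A)$ and $n\ge1$,
\begin{equation}\label{green}
\lambda_n\langle\mu v,\Phi_n\rangle=b\,v(1)+\langle Lv,\Phi_n\rangle,\qquad b:=\sqrt{2-\alpha}\,\mu'(1).
\end{equation}
In particular $(\lambda_n\mu_n-b)_{n\geq1}\in\ell^2$.

As in \cite{CMU}, $\mu$ is \emph{admissible} if $\inf_{n\ge0}\lambda_n^*|\mu_n|>0$. By \eqref{green}, this means that $\mu'(1)\ne0$ and that $\mu_n\neq0$ for all $n\ge0$. An example is $\mu=x^{2-\alpha}$.

\subsection{Hidden regularity and splitting of the endpoint map}\hfill

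Let $X=\R^2\times\ell^2(\N^*;\C)$ and $X^1=\R^2\times\ell^1(\N^*;\C)$, viewed as real spaces. Their elements are written $c=(c_\flat,c_0,c_1,\dots)$. Define
\begin{align*}
\cJ(Y,Z)&=\Bigl(\tfrac T2Z_0-Y_0,\ Z_0,\ \bigl(\lambda_ne^{i\omega_nT/2}(Z_n-i\omega_nY_n)\bigr)_{n\ge1}\Bigr),\\
\cM u&=\Bigl(\int_I tu\,dt,\ \hat u(0),\ \bigl(\hat u(\omega_n)\bigr)_{n\ge1}\Bigr),\\
\cD c&=\bigl(\mu_0c_\flat,\ \mu_0c_0,\ (\lambda_n\mu_nc_n)_{n\ge1}\bigr).
\end{align*}
The map $\cJ$ is injective on $L^2(0,1)^2$ and is an isomorphism from $\cH$ onto $X$. By \eqref{bessel}, $\cM$ is bounded from $L^2(I)$ to $X$. The operator $\cD$ is an automorphism of $X$ if and only if $\mu$ is admissible. Finally, set
$$F(p)=\cJ\bigl(\Theta_T(p)-(1,0)\bigr),\qquad y^p(t)=w^p(1,t),\qquad U(p)=p\,y^p .$$

\begin{Proposition}\label{propsplit}
For every $T>0$, $\mu\in V$ and $p\in L^1(I)$, we have
\begin{equation}\label{split}
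F(p)=b\,\cM U(p)+K(p),
\end{equation}
where $U$ and $K$ have the following properties.

a) For $1\le r\le\infty$, the map $U:L^r(I)\to L^r(I)$ is analytic and bounded on bounded sets, and $DU(0)=\mathrm{Id}$.

b) The map $K:L^1(I)\to X$ is analytic and sends bounded sets to relatively compact sets. Moreover, $DK(0)=(\cD-b)\cM$.

c) The map $K$ is analytic from $L^2(I)$ to $X^1$.
\end{Proposition}

\subsection{Main controllability results}

\subsubsection{The exceptional exponents at $T=T_0$}\hfill

Let $\ell^2_*$ be the space of real sequences $\xi\in\ell^2(\N^*)$ such that $\sum n^{-1/2}\xi_n$ converges and
$$\|\xi\|_*^2:=\sum_{n\ge1}\xi_n^2+\sum_{m\ge1}\frac1m\Bigl(\sum_{n\ge m}\frac{\xi_n}{\sqrt n}\Bigr)^2<\infty .$$
Define
$$\cH_*=\bigl\{(Y,Z)\in\cH:\ \bigl(\lambda_n(Z_n-\omega_nY_n)\bigr)_{n\ge1}\in\ell^2_*\bigr\},$$
with the graph norm. By Lemma \ref{lemseq} below, $\cH_*$ is a Hilbert space and a dense proper subspace of $\cH$.

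\begin{Theorem}\label{thmA}
Let $\alpha=2-\frac1k$ with $k\in\N^*$, let $T=T_0$, and let $\mu\in V$.

a) For every $p\in L^2(I)$ we have $\Theta_{T_0}(p)\in\cH_*$. In particular, the set of states reachable with $L^2$ controls is meagre in $\cH$.

b) If $\mu$ is admissible and $k\ge2$, there is an analytic map $\Gamma$, from a neighborhood of $(1,0)$ in $\cH_*$ to $L^2(I)$, with $\Gamma(1,0)=0$ and $\Theta_{T_0}\circ\Gamma=\mathrm{Id}$.

c) If $\mu$ is admissible and $\alpha=1$, then $\Theta_{T_0}$ maps a neighborhood of $0$ in $L^2(I)$ diffeomorphically onto an analytic submanifold of $\cH_*$ of codimension one.
\end{Theorem}

The loss with respect to $\cH$ is one logarithm. By Lemma \ref{lemseq}, part b) applies to every target $(1+Y,Z)$ for which
$$\sum_{n\ge0}\log^2(n+2)\,\bigl((\lambda_n^*)^3Y_n^2+(\lambda_n^*)^2Z_n^2\bigr)$$
is small enough. If $\log^2$ is replaced by $\log^\theta$ with $\theta<2$, there are targets with arbitrarily small sum that no $L^2$ control reaches.

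\subsubsection{All exponents, all times and all $L^r$ controls}\hfill

We say that \eqref{eq} is \emph{locally exactly controllable} in time $T$ with $L^r$ controls if, for every $\eta>0$, the set $\{\Theta_T(p):\|p\|_r<\eta\}$ contains a neighborhood of $(1,0)$ in $\cH$. We add \emph{with linear cost} if there is $C$ such that every $(Y,Z)$ near $(1,0)$ is reached with $\|p\|_r\le C\|(Y-1,Z)\|_\cH$. When $r<2$, the trajectory is continuous in $D(A)\times H^1_\alpha$ and is not required to stay in $\cH$ at intermediate times.

The relevant condition on $(\alpha,T,r)$ is
\begin{equation}\label{H}
\bigl(T>T_0\ \text{ and }\ r\le2\bigr)\qquad\text{or}\qquad\bigl(T=T_0\ \text{ and \eqref{table} holds}\bigr).\tag{H}
\end{equation}

\begin{Theorem}\label{thmB}
Let $\alpha\in[0,2)$, $T>0$, $r\in[1,\infty]$ and $\mu\in V$.

a) If \eqref{H} holds and $\mu$ is admissible, there is an analytic map $\Gamma$, from a neighborhood of $(1,0)$ in $\cH$ to $L^r(I)$, with $\Gamma(1,0)=0$ and $\Theta_T\circ\Gamma=\mathrm{Id}$.

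b) If \eqref{H} fails, or if $\mu'(1)=0$, then $\Theta_T(L^r(I))\cap\cH$ is meagre in $\cH$.

c) System \eqref{eq} is locally exactly controllable with linear cost, in time $T$ and with $L^r$ controls, if and only if \eqref{H} holds and $\mu$ is admissible.
\end{Theorem}

\subsubsection{Non-admissible potentials}

\begin{Theorem}\label{thmC}
Let $\alpha\in[0,2)$ and $\mu\in V$. System \eqref{eq} is locally exactly controllable with $L^2$ controls in some time if and only if $\mu'(1)\ne0$. In that case, for every sufficiently large $T$, each $(Y,Z)$ near $(1,0)$ in $\cH$ is reached with $\|p\|_2\le C\|(Y-1,Z)\|_\cH^{1/2}$.
\end{Theorem}

\begin{Proposition}\label{propD}
Let $\alpha=0$ and $\mu(x)=x^2+\frac4{\pi^2}\cos\pi x$, so that $\mu\in V$ and $\mu'(1)=2$. There is $T>T_0$ such that \eqref{eq} is not locally exactly controllable in time $T$, even with $L^1$ controls.
\end{Proposition}

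\section{The endpoint map: proof of Propositions \ref{propwp} and \ref{propsplit}}\label{s4}

We use the following fact twice. Let $\mathcal C$ be a compact subset of a Banach space, let $g$ be a continuous function with values in $\mathcal C$, and let $\|p\|_1\le R$. Then $\int pg$ lies in the closed convex hull of $R(\mathcal C\cup-\mathcal C)$, which is compact.

\subsection{Proof of Proposition \ref{propwp}}\hfill

Set $w^{[0]}=1$ and $w^{[m+1]}=\cN(p,w^{[m]})$. Then $w^{[m]}$ is a continuous homogeneous polynomial of degree $m$ in $p$. By \eqref{energy}, its norm in $C(\bar I;D(A))\cap C^1(\bar I;H^1_\alpha)$ is at most $C(C\|p\|_1)^m/m!$. Hence $w^p=\sum_mw^{[m]}$ is a solution, analytic in $p$ and bounded on bounded sets. Uniqueness follows from Gronwall's lemma.

By \eqref{duh}, the fact above and induction on $m$, each set $\{w^{[m]}(t):t\in\bar I,\ \|p\|_1\le R\}$ is relatively compact in $D(A)$. The series converges uniformly for $\|p\|_1\le R$, so the corresponding set for $w^p$ is totally bounded. \qed

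\subsection{Proof of Proposition \ref{propsplit}}\hfill

Let $v\in C(\bar I;D(A))$ and $\zeta=\cN(p,v)$. Since $\zeta_n''+\lambda_n\zeta_n=p\langle\mu v,\Phi_n\rangle$, we have
\begin{equation}\label{modes}
e^{i\omega_nt}(\zeta_n'-i\omega_n\zeta_n)(t)=\int_{-T/2}^tp(s)\langle\mu v(s),\Phi_n\rangle e^{i\omega_ns}\,ds .
\end{equation}
Also $(t\zeta_0'-\zeta_0)'=t\zeta_0''$. Taking $v=w^p$ gives
\begin{equation}\label{Fn}
F_\flat(p)=\int_Itp\,\langle\mu w^p,1\rangle\,dt,\qquad F_n(p)=\lambda_n^*\int_Ip\,\langle\mu w^p,\Phi_n\rangle e^{i\omega_nt}\,dt\quad(n\ge0).
\end{equation}
By \eqref{green}, identity \eqref{split} holds with $K(p)=\int_Ip(t)\,\mathcal K(t)w^p(t)\,dt$, where
$$\mathcal K(t)v=\Bigl(t\bigl(\langle\mu,v\rangle-bv(1)\bigr),\ \langle\mu,v\rangle-bv(1),\ \bigl(e^{i\omega_nt}\langle Lv,\Phi_n\rangle\bigr)_{n\ge1}\Bigr).$$

a) The trace at $x=1$ is bounded on $H^1_\alpha$. So $p\mapsto y^p$ is analytic from $L^1(I)$ to $C^1(\bar I)$ and bounded on bounded sets. Since $y^0=1$, the claim follows.

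b) The map $(t,v)\mapsto\mathcal K(t)v$ is continuous from $\bar I\times D(A)$ to $X$, and it is linear in $v$ with a uniform bound. Analyticity and compactness follow from Proposition \ref{propwp} and the fact above. The formula for $DK(0)$ is \eqref{green} with $v=1$.

c) Let $p\in L^2(I)$. By \eqref{green}, for $n\geq1$ the right-hand side of \eqref{modes}, multiplied by $\lambda_n$, equals
$$b\int_{-T/2}^tp(s)v(1,s)e^{i\omega_ns}\,ds+\int_{-T/2}^tp(s)\langle Lv(s),\Phi_n\rangle e^{i\omega_ns}\,ds .$$
By \eqref{bessel} and Minkowski's inequality, this is a continuous function of $t$ with values in $\ell^2$, of norm at most $C\|p\|_2\|v\|_{C(\bar I;D(A))}$. Hence $\cN$ is a bounded bilinear map from $L^2(I)\times C(\bar I;D(A))$ to $C^1(\bar I;D(A))$. Since $w^p=1+\cN(p,w^p)$, the map $p\mapsto Lw^p$ is analytic from $L^2(I)$ to $C^1(\bar I;L^2(0,1))$.

Now let $g\in C^1(\bar I;L^2(0,1))$ and $P_n(s)=\int_s^{T/2}p(t)e^{i\omega_nt}dt$. Then
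$$\int_Ip\,g_n\,e^{i\omega_nt}\,dt=g_n(-T/2)P_n(-T/2)+\int_Ig_n'(s)P_n(s)\,ds .$$
By \eqref{bessel}, $\|(P_n(s))_n\|_{\ell^2}\le C\|p\|_2$ uniformly in $s$. The Cauchy--Schwarz inequality in $n$ gives
$$\sum_{n\ge1}\Bigl|\int_Ip\,g_n\,e^{i\omega_nt}\,dt\Bigr|\le C\|p\|_2\,\|g\|_{C^1(\bar I;L^2(0,1))} .$$
Composing this bounded bilinear map with $p\mapsto(p,Lw^p)$ proves c). \qed

\section{Study of the moment problem}\label{s5}

\subsection{Functions with vanishing moments}\hfill

Let $\rho(t)=(\ell^2-t^2)^{\beta-1/2}$ for $|t|<\ell$, and $\rho=0$ elsewhere. By Poisson's formula \cite[section 3.3]{Wat}, $\hat\rho(z)$ is a positive multiple of $(\ell z)^{-\beta}J_\beta(\ell z)$. Its zeros are simple, and they are the points $\pm\omega_n$, $n\ge1$. With $\rho'$ the distributional derivative, we therefore have
\begin{equation}\label{rho}
\cM\rho=\hat\rho(0)\,(0,1,0,\dots),\qquad\cM\rho'=-\hat\rho(0)\,(1,0,0,\dots).
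\end{equation}
For $1\le r\le2$,
\begin{equation}\label{rhor}
\rho'\in L^r(\R)\iff\frac1r>\frac32-\beta=\frac{4-3\alpha}{4-2\alpha}.
\end{equation}
This includes $\alpha=0$, where $\rho'$ is a difference of Dirac masses.

\begin{Lemma}\label{lemuniq}
Let $u\in L^1(-\ell,\ell;\C)$ satisfy $\hat u(\pm\omega_n)=0$ for all $n\ge1$. Then $\hat u=P\hat\rho$, where $P$ is a polynomial of degree at most $\beta+\frac12$. If moreover $\alpha\le1$ and $\hat u(0)=0$, then $u$ is a multiple of $\rho'$.
\end{Lemma}

\begin{proof}
The function $P=\hat u/\hat\rho$ is entire, and $|\hat u(z)|\le Ce^{\ell|\im z|}$. Consider the circles $\ell|z|=\pi(m+\frac\beta2+\frac14)$, with $m$ a large integer. On them, \eqref{hankel} and the evenness of $\hat\rho$ give $|\hat\rho(z)|\ge c|z|^{-\beta-1/2}e^{\ell|\im z|}$. Cauchy's estimates give the first claim. If $\alpha\le1$, then $\deg P\le1$, and $P(0)=0$ gives the second.
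\end{proof}

\subsection{The space $\ell^2_*$}

\begin{Lemma}\label{lemseq}
a) A real sequence $\xi\in\ell^2$ belongs to $\ell^2_*$ if and only if, for some $\gamma\in\C$, the numbers $\tau_m=\gamma-\sum_{n<m}n^{-1/2}\xi_n$ satisfy $\sum_m|\tau_m|^2/m<\infty$. The space $\ell^2_*$ is complete.

b) We have $\|\xi\|_*\le C\|\xi\|_{\ell^1}$ and $\|\xi\|_*^2\le C\sum_n\log^2(n+2)\,\xi_n^2$.

c) The sequence $\xi_n=n^{-1/2}\log^{-3/2}(n+2)$ is not in $\ell^2_*$, although $\sum_n\log^\theta(n+2)\,\xi_n^2$ is finite for all $\theta<2$.
\end{Lemma}

\begin{proof}
a) For $m\le m'\le2m$ we have $|\tau_{m'}-\tau_m|^2\le\sum_{n\ge m}\xi_n^2$, which tends to $0$. So $\sum|\tau_m|^2/m<\infty$ forces $\tau_m\to0$. The series $\sum n^{-1/2}\xi_n$ then converges, and $\tau_m$ is its tail. The converse is clear. For a Cauchy sequence in $\ell^2_*$, the terms converge in $\ell^2$ and the tails converge in the weighted space. The criterion applies to the limits, which gives completeness.

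b) Let $\tau_m$ be the tails. The first bound follows from $|\tau_m|\le m^{-1/2}\|\xi\|_{\ell^1}$. For the second, it suffices to treat nonnegative, finitely supported $\xi$. With $h_m=\sum_{n\le m}1/n$,
$$\sum_m\frac{\tau_m^2}m=\sum_mh_m(\tau_m^2-\tau_{m+1}^2)\le2\sum_mh_m\xi_m\frac{\tau_m}{\sqrt m}.$$
Hence $\sum\tau_m^2/m\le4\sum h_m^2\xi_m^2$.

c) Here $\tau_m\sim2(\log m)^{-1/2}$, so $\sum\tau_m^2/m=\infty$.
\end{proof}

\subsection{The moment problem for exceptional exponents}\hfill

Given $c\in\ell^2(\N^*;\C)$, we look for a real function $u$ on $I$ such that
\begin{equation}\label{MP}
\hat u(\omega_n)=c_n\qquad(n\ge1).
\end{equation}

\begin{Lemma}\label{lemexc}
Let $\beta=k\in\N^*$ and $T=T_0$.

a) Problem \eqref{MP} has a solution that depends $\R$-linearly on $c$ and satisfies $\|u\|_r\le C_r\|c\|_{\ell^2}$ for every $r\in[1,2)$.

b) Problem \eqref{MP} has a solution in $L^2(I)$ if and only if the sequence
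\begin{equation}\label{xi}
\xi_n=\sqrt2\,\re\bigl(e^{-i\pi/4}e^{-ij_n}c_n\bigr)
\end{equation}
belongs to $\ell^2_*$.
\end{Lemma}

\begin{proof}
After a dilation of time, the interval is $(-1,1)$ and the frequencies are the $j_n$. Put $j_{-n}=-j_n$ and $c_{-n}=\overline{c_n}$. We may work with complex solutions of $\hat u(j_n)=c_n$, $n\in\mathbb Z^*$, because the real part of such a solution is again one.

Set $a_n=c_n/J_k'(j_n)$. By \eqref{mcmahon}, $|a_n|\le C|n|^{1/2}|c_n|$. Bessel's integral formula reads
$$J_k=\hat g,\qquad g(t)=\frac{(-i)^k}{\pi}\,\frac{\cos(k\arccos t)}{\sqrt{1-t^2}}\ \mathbf 1_{(-1,1)}(t).$$
Assume first that $c$ is finitely supported. By the Paley--Wiener theorem, $J_k(z)/(z-j_n)$ is the transform of a function in $L^2(-1,1)$. Hence
\begin{equation}\label{lagr}
\hat u_c(z)=J_k(z)\sum_{n\ne0}a_n\Bigl(\frac1{z-j_n}+\frac1{j_n}\Bigr)
\end{equation}
defines a solution $u_c\in L^1(-1,1)$.

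{\it Step 1: an $L^2$ estimate.} Let $\chi$ be either $\mathbf 1_{(-1,1)}$ or $\chi(s)=(1+s^2)^{-1}$. For real $z$, set
$$R^\chi_c(z)=J_k(z)\sum_{n\ne0}a_n\Bigl(\frac1{z-j_n}+\frac{\chi(z/j_n)}{j_n}\Bigr).$$
We claim that
\begin{equation}\label{key}
\|R^\chi_c\|_{L^2(\R)}\le C\|c\|_{\ell^2}.
\end{equation}
Put $h(z)=|z|^{1/2}J_k(z)$ and $d_n=|j_n|^{-1/2}a_n$, so that $\|d\|_{\ell^2}\le C\|c\|_{\ell^2}$. The function $h$ is bounded and Lipschitz on $\R$, so $|h(z)|\le C\min(1,|z-j_n|)$ for every $n$. We have
$$R_c^\chi(z)=h(z)\sum_{n\ne0}d_n\Bigl(\frac1{z-j_n+i}+\frac i{(z-j_n)(z-j_n+i)}+\frac1{j_n}E\Bigl(\frac z{j_n}\Bigr)\Bigr),$$
where
$$E(s)=|s|^{-1/2}\Bigl(\frac1{s-1}+\chi(s)\Bigr)-\frac1{s-1}.$$
We bound the three contributions separately.
\begin{itemize}
\item The sum $\sum d_n/(z-j_n+i)$ is the transform of $-ie^{-t}\mathbf 1_{t>0}\sum d_ne^{-ij_nt}$. By Ingham's direct inequality on unit intervals, this function has $L^2$ norm at most $C\|d\|_{\ell^2}$.
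\item The second contribution is at most $C\sum|d_n|(1+|z-j_n|^2)^{-1}$. Its $L^2$ norm is at most $C\|d\|_{\ell^2}$ by Schur's test.
\item The function $E$ is bounded near $0$, because $\frac1{s-1}+\chi(s)=O(s)$. It is also bounded near $1$, and it is $O(1/|s|)$ at infinity. So the third contribution is at most $C\sum|d_n|/(|z|+|n|)$, and Hilbert's inequality applies.
\end{itemize}
This proves \eqref{key}.

{\it Step 2: proof of a).} Take $\chi(s)=(1+s^2)^{-1}$. Then $\chi(z/j_n)=\hat\eta_n(z)$, where $\eta_n(t)=\frac12|j_n|e^{-|j_nt|}$. By \eqref{lagr}, $R_c^\chi$ is the transform of
$$u_c-\sum_{n\neq0}\frac{a_n}{j_n}\,(g-g*\eta_n).$$
Let $1\le r<2$. For all real $s$,
$$\|g(\cdot-s)-g\|_{L^r(\R)}\le C_r|s|^{1/r-1/2}.$$
Indeed, for small $s$ we use $|g|\le C(1-|t|)^{-1/2}$ within distance $2|s|$ of $\pm1$, and $|g'|\le C(1-|t|)^{-3/2}$ elsewhere. For the other $s$ the bound is trivial. It follows that $\|g-g*\eta_n\|_{L^r(\R)}\le C_r|n|^{1/2-1/r}$. Together with \eqref{key}, this gives
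$$\|u_c\|_{L^r(-1,1)}\le C\|c\|_{\ell^2}+C_r\sum_{n\ne0}|c_n|\,|n|^{-1/r}\le C_r'\|c\|_{\ell^2}.$$
So $c\mapsto u_c$ extends by continuity to $\ell^2$, and $u_c$ is still a solution.

{\it Step 3: proof of b).} Put $j_0=0$ and $S_m=\sum_{0<|n|\le m}a_n/j_n$. Let $S(z)=S_m$ for $j_m\le|z|<j_{m+1}$. With $\chi=\mathbf 1_{(-1,1)}$, estimate \eqref{key} becomes
\begin{equation}\label{key2}
\|\hat u_c-SJ_k\|_{L^2(\R)}\le C\|c\|_{\ell^2}.
\end{equation}
By Fatou's lemma, \eqref{key2} holds for all $c\in\ell^2$.

By Lemma \ref{lemuniq}, every integrable solution satisfies $\hat u=\hat u_c-P(z)z^{-k}J_k(z)$ with $\deg P\le k$. The monomials of degree less than $k$ contribute functions in $L^2(\R)$. Conversely, $u_c-\gamma g$ is a solution for every $\gamma\in\C$. Hence an $L^2$ solution exists if and only if $\hat u_c-\gamma J_k\in L^2(\R)$ for some $\gamma$.

By \eqref{hankel}, $\int_{j_m}^{j_{m+1}}J_k^2$ is comparable to $1/m$. In view of \eqref{key2}, the condition becomes
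\begin{equation}\label{crit}
\sum_{m\ge1}\frac{|S_m-\gamma|^2}m<\infty\quad\text{for some }\gamma\in\C .
\end{equation}
The function $zJ_k'(z)$ has the parity of $k$. By \eqref{mcmahon}, $e^{ij_n}=(-1)^ni^ke^{-i\pi/4}+O(1/n)$, and therefore
$$S_n-S_{n-1}=\frac{c_n+(-1)^k\overline{c_n}}{j_nJ_k'(j_n)}=i^k\frac{\xi_n}{\sqrt n}+O\bigl(n^{-3/2}|c_n|\bigr).$$
The error terms form a convergent series with tails $O(1/m)$. By Lemma \ref{lemseq} a), condition \eqref{crit} is thus equivalent to $\xi\in\ell^2_*$.
\end{proof}

\subsection{A right inverse of $\cM$}

\begin{Lemma}\label{lemright}
If \eqref{H} holds, there is a bounded linear map $\cS:X\to L^r(I)$ with $\cM\cS=\mathrm{Id}$.
\end{Lemma}

\begin{proof}
The family $\{1\}\cup\{e^{\pm i\omega_nt}\}_{n\ge1}$ is a Riesz basis of its closed span in $L^2(I;\C)$ in two cases. The first is $T>T_0$, by the Ingham--Haraux theorem \cite[section 7.1]{CMU}. The second is $T=T_0$ and $\beta\notin\N$, by Kadec's theorem \cite[Lemmas 8.1 and 8.5]{CMU}. In both cases, taking real parts, \eqref{MP} has a bounded linear solution operator with values in $L^2(I)\subset L^r(I)$. In the remaining case, $T=T_0$, $\beta\in\N^*$ and $r<2$, Lemma \ref{lemexc} a) provides one with values in $L^r(I)$.

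It remains to adjust the first two moments. If $T=T_0$, then $\rho$ and $\rho'$ belong to $L^r(I)$ by \eqref{rhor}, and we add multiples of them according to \eqref{rho}. If $T>T_0$, we do the same after convolving $\rho$ with an even mollifier of small support.
\end{proof}

\section{Reachability for exceptional exponents: proof of Theorem \ref{thmA}}\label{s6}

Here $\omega_nT/2=j_n$. So for $c=\cJ(Y,Z)$ the sequence \eqref{xi} is $\xi_n=\lambda_n(Z_n-\omega_nY_n)$. Hence
$$X_*:=\cJ\cH_*=\{c\in X:\ \xi\in\ell^2_*\},$$
and we give $X_*$ the norm transported from $\cH_*$.

By Lemma \ref{lemexc} b) and the closed graph theorem, $\cM$ is bounded from $L^2(I)$ to $X_*$. By Lemma \ref{lemseq} b), $X^1$ embeds continuously in $X_*$. Proposition \ref{propsplit} then shows that
$$F:L^2(I)\to X_*\ \text{ is analytic},\qquad DF(0)=\cD\cM .$$
In particular $\Theta_{T_0}(L^2(I))\subset\cH_*$. The embedding of $\cH_*$ in $\cH$ is not onto, so its range is meagre by the open mapping theorem. This proves a).

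Let $\mu$ be admissible. The operators $\cD-b$ and $\cD^{-1}-b^{-1}$ are diagonal with square-summable entries, so they are bounded from $X$ to $X^1$. Hence $\cD$ is an automorphism of $X_*$.

If $k\ge2$, then $\rho,\rho'\in L^2(I)$. By Lemma \ref{lemexc} b) and \eqref{rho}, $\cM$ maps $L^2(I)$ onto $X_*$. So $DF(0)$ is onto. The inverse mapping theorem, applied on the orthogonal complement of its kernel, gives b).

If $k=1$, then $\rho\in L^2(I)$ and $\rho'\notin L^2(I)$. Let $\Pi$ be the map that deletes the coordinate $c_\flat$. Then $\Pi\cM:L^2(I)\to\Pi X_*$ is onto by Lemma \ref{lemexc} b) and \eqref{rho}, and it is injective by Lemma \ref{lemuniq}. Thus $\cM$, and therefore $DF(0)$, is an isomorphism onto a closed hyperplane of $X_*$. Choose $e\in X_*$ outside the range of $DF(0)$. The map $(p,s)\mapsto F(p)+se$ is an analytic diffeomorphism between neighborhoods of $0$ in $L^2(I)\times\R$ and in $X_*$. This gives c). \qed

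\section{Reachability with $L^r$ controls: proof of Theorem \ref{thmB}}\label{s7}

\subsection{Proof of part a) (inverse mapping argument)}\hfill

For $r<2$ we cannot treat $F$ as a map from $L^r(I)$ to $X$, so we take $U(p)$ as the unknown. By Proposition \ref{propsplit} a), $U$ has an analytic inverse near $0$ in $L^r(I)$. Let $\cS$ be given by Lemma \ref{lemright}. For small $c\in X$, identity \eqref{split} gives
$$\Psi(c):=F\bigl(U^{-1}(\cS c)\bigr)=b\,c+K\bigl(U^{-1}(\cS c)\bigr).$$
So $\Psi$ is analytic with values in $X$, and $\Psi(0)=0$. Its differential
$$D\Psi(0)=b+(\cD-b)\cM\cS=\cD$$
is invertible. The map $\Gamma(Y,Z)=U^{-1}\bigl(\cS\Psi^{-1}(\cJ(Y-1,Z))\bigr)$ has the required properties. \qed

\subsection{Proof of part b)}\hfill

We must show that $F(L^r(I))\cap X$ is meagre in $X$. If $b=0$, then $F=K$, and this set lies in a countable union of compact sets. So we assume that $b\ne0$ and that \eqref{H} fails. The case where $T=T_0$, $r=2$ and $\alpha$ is exceptional is Theorem \ref{thmA} a). Two cases remain.

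\subsubsection{The case $T<T_0$ or $r>2$}\hfill

Let $E_R=\{\cM u:\|u\|_r\le R\}\cap X$. By Proposition \ref{propsplit}, it suffices to show that $E_R+\mathcal C$ is nowhere dense for every $R$ and every compact $\mathcal C\subset X$. Suppose that its closure contains a ball of radius $\delta$.

Let $P(t)=\sum_{m=0}^Ma_me^{i\pi mt/\ell}$ with $\sum|a_m|^2=1$. The linear forms $\phi_N(c)=\re\sum_ma_mc_{N+m}$ have norm one. As $N\to\infty$, they tend to zero uniformly on compact sets. Moreover, $\omega_{N+m}-\omega_N\to\pi m/\ell$ by \eqref{mcmahon}. With $r'$ the conjugate exponent, we get
$$\delta\le\liminf_{N\to\infty}\ \sup_{E_R}\phi_N\le R\lim_{N\to\infty}\Bigl\|\sum_ma_me^{i\omega_{N+m}t}\Bigr\|_{r'}=R\|P\|_{r'} .$$
By homogeneity, modulation and density, it follows that
$$\delta\,T_0^{-1/2}\|P\|_{L^2(-\ell,\ell)}\le R\|P\|_{L^{r'}(I)}$$
for every continuous $T_0$-periodic function $P$. If $T<T_0$, this fails for a nonzero $P$ vanishing on $I$. If $r>2$, then $r'<2$ and it fails for a sufficiently narrow periodic bump.

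\subsubsection{The case $T=T_0$, $\alpha<1$ and $\frac{4-2\alpha}{4-3\alpha}\le r\le2$}\hfill

Again let $\Pi$ delete the coordinate $c_\flat$. By \cite[Lemma 8.1]{CMU}, the family $\{1\}\cup\{e^{\pm i\omega_nt}\}_{n\ge1}$ is a Riesz basis of $L^2(I;\C)$. So $\Pi\cM:L^2(I)\to\Pi X$ is an isomorphism. By Lemma \ref{lemuniq} and \eqref{rhor}, $\Pi\cM$ is still injective on $L^r(I)$.

The operator $\Xi=b^{-1}(\Pi\cM)^{-1}\Pi:X\to L^2(I)$ is bounded and onto. If $p\in L^r(I)$ and $F(p)\in X$, then \eqref{split} and the injectivity on $L^r(I)$ give
\begin{equation}\label{Xi}
U(p)=\Xi F(p)-\Xi K(p)\in L^2(I).
\end{equation}
We divide these controls into two classes.

{\it Controls for which $y^p$ has no zero in $\bar I$.} By \eqref{Xi}, they belong to the open set $\Omega=\{p\in L^2(I):\min_{\bar I}|y^p|>0\}$. The map $F:\Omega\to X$ is analytic, and
$$DF(p)q=b\,\cM(y^pq)+b\,\cM\bigl(p\,(D_py^p\cdot q)\bigr)+DK(p)q .$$
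The first operator is injective, with closed range of codimension one. The second is compact, since $D_py^p$ is bounded into $C^1(\bar I)$. The third is compact, being the differential of a compact map. So $F$ is a Fredholm map of index $-1$. By the Sard--Smale theorem \cite{Sm}, a $C^1$ Fredholm map of negative index, defined on an open subset of a separable Banach space, has meagre image. Hence $F(\Omega)$ is meagre.

{\it Controls for which $y^p(t_0)=0$ for some $t_0\in\bar I$.} Since $y^p$ is Lipschitz and $p$ is integrable, $U(p)$ belongs, for some integer $R$, to
$$G_R=\Bigl\{u\in L^2(I):\ \int_I\frac{|u(t)|}{|t-t_0|}\,dt\le R\ \text{ for some }t_0\in\bar I\Bigr\}.$$
The map $\Xi$ is continuous and open, so the preimage of a nowhere dense set is nowhere dense. By \eqref{Xi} and Proposition \ref{propsplit} b), it suffices to show that $G_R+\mathcal C$ is nowhere dense for every compact $\mathcal C\subset L^2(I)$.

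Suppose not. Then there are $f\in L^2(I)$ and $\delta>0$ such that, as $m\to\infty$,
$$f+\delta\sin(mt)=u_m+v_m+o(1)\quad\text{in }L^2(I),\qquad u_m\in G_R,\quad v_m\in\mathcal C .$$
Let $t_m$ be a point associated with $u_m$. Along a subsequence, $t_m\to t_*$ and $v_m$ converges. Fix $\eta>0$ and take the scalar product with $\sin(mt)/(|t-t_m|+\eta)$, which tends weakly to $0$. In the limit,
$$\frac\delta2\int_I\frac{dt}{|t-t_*|+\eta}\le R .$$
This is false for small $\eta$. \qed

\subsection{Proof of part c)}\hfill

Sufficiency follows from a). By b) and Baire's theorem, \eqref{H} and $\mu'(1)\ne0$ are necessary. If $\mu_n=0$ for some $n\geq0$, then \eqref{Fn} gives $|F_n(p)|\le C\|p\|_1^2$ for $\|p\|_1\le1$. Reaching $(1,s\Phi_n)$ with small $s$ then requires $\|p\|_1\ge c|s|^{1/2}$, which excludes a linear cost. \qed

\section{Reachability in large time: proof of Theorem \ref{thmC}}\label{s8}

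Necessity follows from Theorem \ref{thmB} b). Assume $b\ne0$. By \eqref{green}, the set $\Lambda=\{n\ge0:\mu_n=0\}$ is finite. By Theorem \ref{thmB} a), we may assume that it is not empty.

Write $X=X^a\oplus X^\Lambda$. The finite-dimensional space $X^\Lambda$ carries the coordinates $c_n$ with $n\in\Lambda$, together with $c_\flat$ if $0\in\Lambda$. The space $X^a$ carries the other coordinates. Let $F^a$ and $F^\Lambda$ be the components of $F$. For $T>T_0$, Lemma \ref{lemright} shows that $DF(0)=\cD\cM$ maps $L^2(I)$ onto $X^a$.

\subsection{The quadratic term}\hfill

Let $W^q=\cN(q,1)$. By \eqref{Fn}, $F^\Lambda(q)=\cQ(q)+O(\|q\|_2^3)$, where $\cQ$ has the components
$$\cQ_n(q)=\lambda_n^*\int q\,\langle\mu W^q,\Phi_n\rangle e^{i\omega_nt}\,dt,\qquad\cQ_\flat(q)=\int tq\,\langle\mu W^q,1\rangle\,dt .$$
Let $\mathcal Z$ be the space of real $q\in C_c^\infty(\R)$ all of whose moments vanish, that is, $\int tq=0$ and $\hat q(\omega_n)=0$ for $n\geq0$. This space is invariant under translations.

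If $q\in\mathcal Z$ is supported in an interval, then $W^q$ vanishes outside that interval. So $\cQ(q)$ is the same for all $I$ containing the support. Also, $\cQ$ is additive on elements of $\mathcal Z$ supported in pairwise disjoint intervals. For $q^\tau=q(\cdot-\tau)$ we have
\begin{equation}\label{transl}
\cQ_n(q^\tau)=e^{i\omega_n\tau}\cQ_n(q),\qquad\cQ_\flat(q^\tau)=\cQ_\flat(q)+\tau\cQ_0(q).
\end{equation}

\begin{Lemma}\label{lemquad}
If $n\in\Lambda$ and $n\ge1$, then $\cQ_n$ does not vanish identically on $\mathcal Z$. If $0\in\Lambda$, then $\cQ_0$ takes both signs on $\mathcal Z$.
\end{Lemma}

\begin{proof}
Let $G(z)=z^2\hat\rho(z)$, which is even and real on $\R$. For real $\psi\in C_c^\infty(\R)$, the function $q=-\rho*\psi''$ belongs to $\mathcal Z$, and $\hat q=G\hat\psi$. From $(\lambda_m-z^2)\widehat{W^q_m}=\mu_m\hat q$, the transform of $\langle\mu W^q,\Phi_n\rangle$ is $\sigma_n\hat q$, where
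$$\sigma_n(z)=\sum_{m\ge0}\frac{\mu_m\langle\mu\Phi_n,\Phi_m\rangle}{\lambda_m-z^2}.$$
The numerators are summable, so $\sigma_n$ is an even meromorphic function. By \eqref{green}, as $m\to\infty$,
$$\lambda_m^2\,\mu_m\langle\mu\Phi_n,\Phi_m\rangle\to b^2\Phi_n(1)\ne0 .$$
So $\sigma_n$ has a simple pole at $\omega_m$ for all large $m$.

Since $\hat\rho$ is bounded and Lipschitz on $\R$, we have $|G(z)/(\lambda_m-z^2)|\le C(1+|z|)$ there, uniformly in $m$. Hence $G\sigma_n$ is continuous on $\R$, with at most linear growth. Parseval's formula gives
\begin{equation}\label{symbol}
\cQ_n(q)=\frac{\lambda_n^*}{2\pi}\int_\R\hat\psi(z)\hat\psi(\omega_n-z)\,G(z)G(\omega_n-z)\,\sigma_n(z)\,dz .
\end{equation}
The right-hand side is continuous in $\psi$ for the Schwartz topology.

Let $n\ge1$, and suppose that \eqref{symbol} vanishes for all real $\psi$. By polarization, complex bilinearity and density, the symmetrized symbol vanishes:
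$$G(z)G(\omega_n-z)\bigl(\sigma_n(z)+\sigma_n(\omega_n-z)\bigr)=0 .$$
Hence $\sigma_n(z-\omega_n)=-\sigma_n(z)$ as meromorphic functions. But $|\lambda_m-(s+i)^2|\ge2|s|$ for real $s$, so $\sigma_n(s+i)\to0$ as $s\to+\infty$. Therefore $\sigma_n\equiv0$, which contradicts the existence of poles.

For $n=0$, the integrand in \eqref{symbol} is $|\hat\psi|^2G^2\sigma_0$. The even function $\sigma_0$ changes sign at each of its poles. Take $\hat\psi$ real, even, smooth and compactly supported where $G^2\sigma_0$ has a prescribed sign, and approximate $\psi$ by real test functions.
\end{proof}

\begin{Lemma}\label{lemspan}
There are $q_1,\dots,q_N\in\mathcal Z$, supported in pairwise disjoint intervals, and $\theta_1,\dots,\theta_N>0$, such that the vectors $\cQ(q_i)$ span $X^\Lambda$ and $\sum_i\theta_i^2\cQ(q_i)=0$.
\end{Lemma}

\begin{proof}
Choose a finite family in $\mathcal Z$ as follows. For each $n\in\Lambda\setminus\{0\}$, take an element with $\cQ_n\ne0$. If $0\in\Lambda$, take two more elements, with opposite signs of $\cQ_0$. By \eqref{transl}, we may place them in pairwise disjoint intervals.

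Choose $\tau$ larger than the diameter of the union of these intervals, and such that the numbers $e^{\pm i\omega_n\tau}$, $n\in\Lambda\setminus\{0\}$, are pairwise distinct. The translates $q^{m\tau}$, with $q$ in the family and $m\in\N$, are then supported in pairwise disjoint intervals.

Let $\phi(c)=a_\flat c_\flat+a_0c_0+\re\sum_{n\ge1}a_nc_n$ be a nonzero linear form on $X^\Lambda$, where absent coordinates have coefficient zero. By \eqref{transl},
$$\phi(\cQ(q^{m\tau}))=m\tau a_\flat\cQ_0(q)+a_\flat\cQ_\flat(q)+a_0\cQ_0(q)+s_m,$$
where $s_m=\re\sum_{n\ge1}a_n\cQ_n(q)e^{im\omega_n\tau}$. The sequence $s_m$ is bounded and has Ces\`aro mean $0$. Its square has Ces\`aro mean $\frac12\sum_{n\geq1}|a_n\cQ_n(q)|^2$.

We claim that $\phi(\cQ(q^{m\tau}))>0$ for some $q$ and $m$.
\begin{itemize}
\item If $a_\flat\ne0$, take $q$ with $a_\flat\cQ_0(q)>0$, and $m$ large.
\item If $a_\flat=0\ne a_0$, take $q$ with $a_0\cQ_0(q)>0$, and average over $m$.
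\item If $a_\flat=a_0=0$, take $q$ with some $a_n\cQ_n(q)\ne0$. If all $s_m$ were nonpositive, then $|s_m|$ and $s_m^2$ would have mean $0$, which is false.
\end{itemize}
By compactness of the unit sphere of linear forms, finitely many translates $q_1,\dots,q_N$ suffice for all $\phi$. The closed convex cone generated by the $\cQ(q_i)$ then lies in no half-space, so it equals $X^\Lambda$. Writing $-\sum_i\cQ(q_i)$ as an element of this cone gives the $\theta_i$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC} (implicit function argument)}\hfill

Take any $T>T_0$ such that $I$ contains the supports of the $q_i$, and set $q_*=\sum\theta_iq_i$. By the power series expansion of $F:L^2(I)\to X$, the map
$$\Psi(\varepsilon,q)=\varepsilon^{-1}F^a(\varepsilon q)+\varepsilon^{-2}F^\Lambda(\varepsilon q)$$
extends analytically to $\varepsilon=0$, with $\Psi(0,q)=\cD\cM q+\cQ(q)$.

Since $\cQ(\sum s_iq_i)=\sum s_i^2\cQ(q_i)$, we have $\Psi(0,q_*)=0$ and $D_q\Psi(0,q_*)q_i=2\theta_i\cQ(q_i)$. So the range of $D_q\Psi(0,q_*)$ contains $X^\Lambda$. Its component $\cD\cM$ is onto $X^a$, so $D_q\Psi(0,q_*)$ is onto $X$.

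By the implicit function theorem, there is $\delta\in(0,1)$ with the following property. Whenever $|\varepsilon|\le\delta$ and $\|e\|_X\le\delta$, the equation $\Psi(\varepsilon,q)=e$ has a solution with $\|q-q_*\|_2\le1$.

Let $c=c^a+c^\Lambda$ with $0<\|c\|_X\le\delta^3$. Take $\varepsilon=(\|c\|_X/\delta)^{1/2}$ and $e=\varepsilon^{-1}c^a+\varepsilon^{-2}c^\Lambda$. Then $p=\varepsilon q$ satisfies $F(p)=c$ and $\|p\|_2\le C\|c\|_X^{1/2}$. \qed

\section{Proof of Proposition \ref{propD}}\label{s9}

Here $T_0=2$, $\omega_n=n\pi$, and $\Phi_n=\sqrt2\cos(n\pi(1-x))$ for $n\geq1$. We have $\mu_0=\frac13$, $\mu_1=0$, and $\mu_n=2\sqrt2/(n\pi)^2$ for $n\ge2$. The numbers $\gamma_n=\mu_n\langle\mu\Phi_1,\Phi_n\rangle$ satisfy $\gamma_0=\gamma_1=0$ and
$$0<\gamma_n=\mu_n(\mu_{n-1}+\mu_{n+1})/\sqrt2=O(n^{-4})\qquad(n\ge2).$$
So $\kappa(t)=\sum_n\gamma_n\cos n\pi t$ is of class $C^1$, and $\kappa(0)>0$.

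Let $T=2+2\varepsilon$, with $0<\varepsilon<\frac14$. For $u\in L^2(I)$, set
$$f_u(t)=\int_{-T/2}^t\kappa(t-s)u(s)\,ds,\qquad B(u)=-\int_Iu(t)\,\bigl(\cos(\pi t)f_u(t)\bigr)'\,dt .$$
Then $B(u)$ is the sum of $-\kappa(0)\int_I\cos(\pi t)\,u^2\,dt$ and an integral quadratic form whose kernel is bounded independently of $\varepsilon$.

{\it Step 1: coercivity.} Let $u_0=(a\cos\pi t+a'\sin\pi t)\mathbf 1_{(-1,1)}$, with $a,a'\in\R$. On $[-1,1]$, a direct computation gives
$$f_{u_0}(t)=\sum_{n\ge2}\frac{\gamma_n}{\pi(n^2-1)}\Bigl(a'\cos\pi t-a\sin\pi t+(-1)^n(a'\cos n\pi t-na\sin n\pi t)\Bigr).$$
This function vanishes at $\pm1$. Integrating by parts on $(-1,1)$, we obtain
$$B(u_0)=\frac\pi2\int_{-1}^1\bigl(a'+a'\cos2\pi t-a\sin2\pi t\bigr)f_{u_0}\,dt=\frac{\gamma_2}6\,\bigl(2a^2+(a')^2\bigr)\ge\frac{\gamma_2}6\|u_0\|_2^2 .$$
Let $u_1\in L^2(I)$ be supported in $\{1-\varepsilon\le|t|\le1+\varepsilon\}$. Then $\|u_1\|_1\le2\sqrt\varepsilon\|u_1\|_2$, so
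$$B(u_1)\ge(\kappa(0)\cos\pi\varepsilon-C\varepsilon)\|u_1\|_2^2 .$$
The cross term between $u_0$ and $u_1$ is at most $C\sqrt\varepsilon\|u_0\|_2\|u_1\|_2$ in absolute value. We can therefore fix $\varepsilon$ and $c_*>0$ such that, for all such $u_0$ and $u_1$,
\begin{equation}\label{coer}
B(u_0+u_1)\ge c_*\|u_0+u_1\|_2^2 .
\end{equation}

{\it Step 2: the constraints on the control.} Suppose that $\Theta_T(p)=(1,\delta\Phi_1)$, with $\delta\in\R$ and $\|p\|_1$ small. Put
$$u(t)=\int_{-T/2}^tp\quad(t\in\bar I),\qquad v=w^p-1,\qquad W=\cN(p,1),\qquad \eta=\|p\|_1\|u\|_2 .$$
We have $W_n(t)=\mu_n\int_{-T/2}^t\cos(n\pi(t-s))u(s)\,ds$. Hence $\|W\|_{C(\bar I;H^1)}\le C\|u\|_2$ and $\langle\mu W,\Phi_1\rangle=f_u$. From $v=W+\cN(p,v)$ and \eqref{energy}, we get
\begin{equation}\label{weak}
\|v\|_{C(\bar I;H^1)}\le C\|u\|_2,\qquad\|v-W\|_{C^1(\bar I;L^2)}\le C\eta .
\end{equation}
By \eqref{Fn}, the conditions $F_\flat(p)=0$ and $F_n(p)=0$ for $n\ne1$ read
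$$\mu_0\int_Itp\,dt=-\int_Itp\,\langle\mu v,1\rangle\,dt,\qquad\mu_n\hat p(n\pi)=-\int_Ip\,\langle\mu v,\Phi_n\rangle e^{in\pi t}\,dt .$$
By \eqref{weak} and Minkowski's inequality, the numbers $u(T/2)=\hat p(0)$ and $\int_Itp$ are $O(\eta)$, and so is the $\ell^2$ norm of $(\hat p(n\pi)/n)_{n\ge2}$. After an integration by parts, this gives
$$|\hat u(0)|^2+\sum_{n\ge2}|\hat u(n\pi)|^2\le C\eta^2 .$$
Up to normalization, the $\hat u(n\pi)$ are the Fourier coefficients of the $2$-periodization of $u\mathbf 1_I$. This periodization coincides with $u$ on $(-1+\varepsilon,1-\varepsilon)$. Hence $u=u_0+u_1+u_2$, with $u_0$ and $u_1$ as in Step 1 and $\|u_2\|_2\le C\eta$. By \eqref{coer},
$$B(u)\ge(c_*-C\|p\|_1)\|u\|_2^2 .$$

{\it Step 3: conclusion.} Since $\mu_1=0$, formula \eqref{Fn} gives
$$-\delta\cos\pi\varepsilon=\pi^{-2}\re F_1(p)=\int_Ip\,\cos(\pi t)\bigl(f_u+\langle v-W,\mu\Phi_1\rangle\bigr)\,dt .$$
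We integrate by parts, using $p=u'$, the bound $|u(T/2)|\le C\eta$ and \eqref{weak}. The right-hand side becomes $B(u)+O(\|p\|_1\|u\|_2^2)$. It is therefore nonnegative when $\|p\|_1$ is below a constant independent of $\delta$. So no control of that size reaches a state $(1,\delta\Phi_1)$ with $\delta>0$. \qed

\end{document}
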